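\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\co}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\val}{val}

\title[Degenerate Gelfand--Graev modules of $\GL_n(\co_\ell)$]{On the multiplicities in degenerate Gelfand--Graev modules of general linear groups of arbitrary degree over principal ideal local rings}
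\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\co_\ell$ be the quotient of length $\ell$ of the ring of integers $\co$ of a non-archimedean local field of residue characteristic $p$. We prove two formulas, valid for all $n$, for the multiplicities in the degenerate Gelfand--Graev modules of $\GL_n(\co_\ell)$. The first applies to every irreducible representation and every $p$, once $\ell$ is large compared with the degeneracy. It counts the ideals of a given shape in an ideal class of a ring $\co[x]/(f)$. The second applies to every regular representation and every degeneracy when $p>n$, and counts Hessenberg matrices. We also determine, for all $n$, $\ell$ and $p$, which of these modules have multiplicities bounded independently of the residue field. For $n=2$ and $p$ odd we decompose all the modules at every length.
\end{abstract}
\maketitle

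\section{Introduction}

Throughout, $F$ is a non-archimedean local field with ring of integers $\co$, maximal ideal $\fp=(\varpi)$, and residue field $k$ of order $q$ and characteristic $p$. Fix $n\ge2$ and put $\co_\ell=\co/\fp^\ell$ and $G_\ell=\GL_n(\co_\ell)$. The irreducible complex representations of the groups $G_\ell$ exhaust the smooth dual of $\GL_n(\co)$, and they have not been classified. Over a finite field, one of the main tools for studying representations is their restriction to the upper unitriangular group $U$. This article computes the characters of $U_\ell=U(\co_\ell)$ that occur in representations of $G_\ell$.

Let $\psi$ be a character of $F$ that is trivial on $\fp^\ell$ but not on $\fp^{\ell-1}$. Every one-dimensional representation of $U_\ell$ is conjugate under the diagonal torus to exactly one of
\[
\psi_a(u)=\psi\Big(\sum_{i=1}^{n-1}\varpi^{a_i}u_{i,i+1}\Big),\qquad a=(a_1,\dots,a_{n-1})\in\{0,\dots,\ell\}^{n-1}.
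\]
Put $|a|=\sum a_i$ and $V_a=\Ind_{U_\ell}^{G_\ell}\psi_a$. Then $V_0$ is the Gelfand--Graev module, and the other $V_a$ are the \emph{degenerate Gelfand--Graev (DGG) modules}. We write $\mu_a(\tau)$ for the multiplicity in $V_a$ of an irreducible representation $\tau$, and $M(a,\ell)=\max_\tau\mu_a(\tau)$.

For $\ell=1$ these multiplicities were found by Zelevinsky \cite[\S12]{Z}. For $\ell\ge2$, the module $V_0$ is multiplicity-free by work of Hill \cite{Hi} and of Patel and Singla \cite{PS}. Gupta and Singla \cite{GS} studied the case $n=2$, $p$ odd, where their $V^t$ is our $V_{\ell-t}$. They showed that $M(a,\ell)$ is independent of the residue field exactly when $a\le1$, and they decomposed $V_a$ for $\ell\le4$. They left open the decomposition for larger $\ell$, and the case $n\ge3$. The results known to us for $n\ge3$ and $\ell\ge2$ concern the principal series, that is, the case where all $a_i=\ell$; see \cite{CN,OS} and the recent papers \cite{D,Pa}.

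Our first result decomposes $V_a$ completely for all but finitely many $\ell$. Let $K^j$ be the $j$-th congruence subgroup, and write $\psi_A(1+X)=\psi(\tr AX)$. For $A\in M_n(\co)$, let $L_A$ be $\co^n$ viewed as an $\co[x]$-module through $A$. An ideal $I\subset\co[x]$ has \emph{shape} $a$ if, for $0\le j\le n-1$, the coefficients of $x^j$ in the elements of $I$ of degree at most $j$ form the ideal $\fp^{a_{j+1}+\dots+a_{n-1}}$.

\begin{thm}\label{thm:stable}
Let $\ell\ge2|a|+2$, with $n$ and $p$ arbitrary. Let $\tau$ be an irreducible representation of $G_\ell$. Choose any $A\in M_n(\co)$ such that $\psi_A$ occurs in the restriction of $\tau$ to $K^{\ell-|a|-1}$, and put $f=\det(x-A)$. Then
\[
\mu_a(\tau)=\#\{\text{ideals } I\subset\co[x]\text{ of shape }a\ :\ f\in I,\ I/(f)\cong L_A\}.
\]
\end{thm}

Thus the multiplicities count points on the Hilbert scheme of the curve $f=0$, and $M(a,\ell)$ is constant in this range of $\ell$. For $a=0$ we recover the theorem of \cite{PS} for $\GL_n$. As another example take $n=3$, $a=(1,1)$, and let $A$ be the companion matrix of $x^3+\beta\varpi x+\gamma\varpi^2$. The ideals of shape $a$ containing $f$ are $(x^2-c\varpi,\varpi x,\varpi^2)$ with $c\in k$, and $I/(f)$ is principal when $c\ne0,-\bar\beta$. So the multiplicity is $q-2$ if $\beta$ is a unit and $q-1$ otherwise. Theorem~\ref{thm:stable} is proved in Section~\ref{sec:stable}.

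The second result has no restriction on $a$. A matrix is \emph{regular} if its reduction modulo $\fp$ has a cyclic vector. An irreducible representation is \emph{regular} if its restriction to $K^{\ell-1}$ contains $\psi_A$ with $A$ regular. Let $\cH_a$ be the set of Hessenberg matrices $B$ with $B_{i+1,i}=\varpi^{a_i}$ and $B_{ij}=0$ for $i>j+1$. For a monic $f\in\co_\ell[x]$ of degree $n$ put
\[
N_a(f)=\frac{\#\{B\in\cH_a(\co_\ell): B\text{ regular},\ \det(x-B)=f\}}{|U_\ell|},\qquad
w(f)=\frac{|(k[x]/(\bar f))^\times|}{q^n}.
\]

\begin{thm}\label{thm:regular}
Let $p>n$ and $\ell\ge2$.
\begin{enumerate}
\item For each regular representation $\rho$ of $G_\ell$ there is a monic $f\in\co_\ell[x]$ of degree $n$ such that $\mu_a(\rho)=N_a(f)$ for every $a$.
\item For any integers $(c_a)_a$, the number of regular $\rho$ with $\mu_a(\rho)=c_a$ for all $a$ is the sum of $w(f)$ over the $f$ with $N_a(f)=c_a$ for all $a$.
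\end{enumerate}
\end{thm}

The polynomial $f$ is constructed from $\rho$ in Section~\ref{sec:regular}. Next we extend \cite[Theorem 1.3]{GS} to every degree and every residue characteristic.

\begin{thm}\label{thm:bounds}
Let $\ell\ge2$, with $n$ and $p$ arbitrary.
\begin{enumerate}
\item If $|a|=1$ and $a_i=1$, then $M(a,\ell)\le\binom ni$, with equality when $q\ge n$.
\item If $|a|\ge2$ and exactly $r$ of the $a_i$ are non-zero, then $M(a,\ell)\ge q(1-q^{-1})^r$.
\end{enumerate}
Hence the multiplicities in $V_a$ are bounded independently of the residue field if and only if $|a|\le1$.
\end{thm}

For the proof see Section~\ref{sec:bounds}. Finally, in Section~\ref{sec:two} we settle the problem left open in \cite{GS} for $n=2$.

\begin{thm}\label{thm:two}
Let $n=2$, $p$ odd, $\ell\ge2$ and $1\le a\le\ell$. Let $\rho$ be regular, with polynomial $f=(x-c)^2-\delta$. Put $d=\val(\delta)$, with $d=\ell$ if $\delta=0$. Then
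\[
\mu_a(\rho)=\begin{cases}
2,& d=0,\ \delta\text{ a square};\\
2(q-1)q^{d/2-1},& 0<d<a,\ \delta\text{ a square};\\
(q-2)q^{a/2-1},& d=a<\ell,\ \delta\text{ a square};\\
q^{\lfloor a/2\rfloor},& d=a<\ell,\ \delta\text{ not a square};\\
(q-1)q^{\lfloor a/2\rfloor-1},& d>a\text{ and }a\text{ even, or }d=a=\ell;\\
0,&\text{otherwise}.
\end{cases}
\]
Each non-unit $\delta$ accounts for $(q-1)q^{\ell-1}$ representations, and each square unit for $(q-1)^2q^{\ell-2}$. A non-regular $\tau$ is a twist of a representation $\tau'$ of $G_{\ell-1}$, and $\mu_a(\tau)=\mu_{a-1}(\tau')$. For $a\ge2$,
\[
M(a,\ell)=\begin{cases}2(q-1)q^{(a-3)/2},&a\text{ odd};\\ q^{a/2},&a\text{ even},\ a<\ell;\\ (q-1)q^{a/2-1},&a\text{ even},\ a=\ell.\end{cases}
\]
\end{thm}

Theorems~\ref{thm:stable} and~\ref{thm:regular} have the form that the orbit method \cite{Ho} suggests. That method needs an exponential map on a Sylow $p$-subgroup, and there is none for large $\ell$ if $F$ has positive characteristic or is highly ramified. For Theorem~\ref{thm:stable} we use instead the uniqueness of Whittaker functionals for $\GL_n(F)$. The comparison of eigenvectors of compact subgroups with Whittaker functionals goes back to Rodier \cite{Ro} and to M{\oe}glin and Waldspurger \cite{MW}. For Theorem~\ref{thm:regular} we show that only a small ideal in the centralizer of $A$ matters, and that an exponential truncated in degree $n$ suffices on it.

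Two cases remain open. For $n\ge3$ we have no formula for non-regular representations when $\ell<2|a|+2$; this case includes the constituents of the permutation module on flags. We also do not know what replaces Theorem~\ref{thm:regular} for $p\le n$.

\section{Preliminaries}

From now on $\ell\ge2$, $m=\lfloor\ell/2\rfloor$ and $m'=\ell-m$. Representations of $G_\ell$ are also viewed as representations of $\GL_n(\co)$. A bar denotes reduction modulo $\fp$. By Frobenius reciprocity $\mu_a(\tau)=\dim\tau^a$, where $\tau^a$ is the $\psi_a$-eigenspace of $U_\ell$ in $\tau$.

\subsection{Characters of congruence subgroups}
For a lattice $\fh\subset M_n(F)$, or a submodule of $M_n(\co_\ell)$, let $\fh^\perp$ be its annihilator under $(X,Y)\mapsto\psi(\tr XY)$. Then $(\fh\cap\fh')^\perp=\fh^\perp+\fh'^\perp$. For $1\le j\le m$, the characters of $K^{\ell-j}/K^\ell$ are the $\psi_A$, with $A$ taken modulo $\varpi^j$. Those occurring in an irreducible representation form one conjugacy class.

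Let $\fu$ denote the strictly upper triangular matrices, and let $B_a\in\cH_a$ have zeros off the subdiagonal. Over $\co_\ell$ we have $\cH_a=B_a+\fu^\perp$, and $\psi_a(1+X)=\psi(\tr B_aX)$ for $X\in\fu$. Therefore
\begin{equation}\label{eq:hess}
\psi_A=\psi_a\text{ on }U_\ell\cap K^{\ell-j}\iff A\in\cH_a+\varpi^jM_n(\co).
\end{equation}

\subsection{The ideal of a matrix}
Let $P\subset\GL_n$ be the mirabolic subgroup, consisting of the matrices with last row $e=(0,\dots,0,1)$. For $A\in M_n(\co)$ put $f_A=\det(x-A)$, and consider the row vector
\[
h(A)=(h_1,\dots,h_n)=e\,\adj(x-A).
\]
Let $I(A)\subset\co[x]$ be the ideal generated by the $h_j$. Part (4) of the next lemma is a form of the Latimer--MacDuffee correspondence \cite{LM}.

\begin{lemma}\label{lem:ideal}
Let $A,A'\in M_n(\co)$.
\begin{enumerate}
\item $I(A)$ contains $f_A$, and its elements of degree less than $n$ form the $\co$-span of the $h_j$. Conjugating $A$ by $P(\co)$ does not change $I(A)$.
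\item If $A\in\cH_a(\co)$, then $I(A)$ has shape $a$. In particular it contains $\varpi^{|a|}$.
\item If $\varpi^s\in I(A)$ and $A'\equiv A \pmod{\varpi^{s+1}}$, then $I(A')=I(A)$.
\item An ideal $I$ of shape $a$ equals $I(gAg^{-1})$ for some $g\in\GL_n(\co)$ if and only if $f_A\in I$ and $I/(f_A)\cong L_A$.
\item Suppose $I(A)=I(A')$ contains a power of $\varpi$, and $A'=u^{-1}Au$ with $u\in U(F)$. Then $u\in U(\co)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $h_j$ have degree less than $n$, and
\begin{equation}\label{eq:h}
xh=hA+f_Ae.
\end{equation}
So their span plus $f_A\co[x]$ is an ideal, and this ideal is $I(A)$. Also $h(g^{-1}Ag)=h(A)g$ for $g\in P(F)$. This proves (1). If $I(A)$ contains a power of $\varpi$, the $h_j$ form a basis of their span. In (5), then, $h(A)$ and $h(A)u$ are bases of one lattice, so $u$ is integral.

For $A\in\cH_a(\co)$, computing cofactors gives
\begin{equation}\label{eq:minors}
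h_j=\varpi^{a_j+\dots+a_{n-1}}f_{j-1},
\end{equation}
where $f_j$ is the characteristic polynomial of the upper left $j\times j$ block. This proves (2). In (3) we have $h(A')\equiv h(A)$ modulo $\varpi^{s+1}$, so the two spans agree by Nakayama's lemma.

In (4), the condition is necessary by \eqref{eq:h}. Conversely, suppose it holds. Choose $h'_j\in I$ of degree $j-1$ with leading coefficient $\varpi^{a_j+\dots+a_{n-1}}$, for $1\le j\le n$. These form a basis of $I/(f_A)$, and $xh'=h'B+f_Ae$ for some $B\in\cH_a(\co)$. Since $L_B\cong L_A$, the matrix $B$ is conjugate to $A$. Multiplying by $\adj(x-B)$ gives $h'=h(B)$, so $I=I(B)$.
\end{proof}

\subsection{Regular representations}
We use the following known description; see \cite{Hi,KOS}, and \cite{SS} for arbitrary $p$.

\begin{proposition}\label{prop:reg}
Let $A\in M_n(\co_\ell)$ be regular and $R=\co_\ell[A]$.
\begin{enumerate}
\item The matrices commuting with $A$ modulo $\varpi^j$ form $R+\varpi^jM_n(\co_\ell)$. Every regular matrix with the same characteristic polynomial as $A$ is conjugate to $A$. The stabilizer of $\psi_A|_{K^{m'}}$ is $S=R^\times K^m$.
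\item There are $q^{n(m'-m)}$ irreducible representations of $K^m$ above $\psi_A|_{K^{m'}}$. Each has dimension $q^{(m'-m)\binom n2}$ and extends to $S$.
\item Induction from $S$ is a bijection from the set of all these extensions onto the set of irreducible representations $\rho$ of $G_\ell$ above $\psi_A|_{K^{m'}}$.
\end{enumerate}
In particular, if $\cO\subset M_n(k)$ is the conjugacy class of $\bar A$, then
\begin{equation}\label{eq:dim}
\dim\rho=[G_\ell:R^\times]/|U_\ell|=|\cO|\,q^{(\ell-2)\binom n2}.
\end{equation}
\end{proposition}

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

We split $\tau^a$ into pieces indexed by ideals. The first lemma bounds the dimension of each piece, and the second shows that the expected pieces are non-zero.

\begin{lemma}\label{lem:unique}
Let $\fh$ be a lattice such that $1+\fh$ is a subgroup of $\GL_n(\co)$, and let $I\subset\co[x]$ be an ideal containing a power of $\varpi$. Let $\Sigma\subset M_n(\co)$ be a union of cosets of $\fh^\perp$. Suppose that for each $A\in\Sigma$ the function $\psi_A$ is a character of $1+\fh$ and $I(A)=I$. Let $E$ be the sum of the idempotents of these characters. Then $\dim(E\tau\cap\tau^a)\le1$ for every irreducible $\tau$ and every $a$.
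\end{lemma}

\begin{proof}
The representation of $\GL_n(F)$ compactly induced from $\tau$ is finitely generated. It therefore has an irreducible quotient $\Pi$, and $\tau\subset\Pi$.

We claim that $EuE=0$ on $\Pi$ for $u\in U(F)\smallsetminus U(\co)$. If $EuE\neq0$, there are $B,B'\in\Sigma$ such that $\psi(\tr BX)=\psi(\tr B'u^{-1}Xu)$ for all $X\in\fh\cap u\fh u^{-1}$. Then $B-uB'u^{-1}\in\fh^\perp+u\fh^\perp u^{-1}$. So $A=uA'u^{-1}$ for some $A,A'\in\Sigma$, and $u\in U(\co)$ by Lemma~\ref{lem:ideal}(5). This proves the claim.

The formula for $\psi_a$ defines a \emph{non-degenerate} character of $U(F)$. Hence the space of $(U(F),\psi_a)$-coinvariants of $\Pi$ has dimension at most one \cite{GK}, \cite[\S5]{BZ}. Suppose that $v\in E\tau\cap\tau^a$ maps to zero in this space. Then
\[
\int_{U'}\psi_a(u)^{-1}\,uv\,du=0
\]
for some compact open subgroup $U'\supset U(\co)$ of $U(F)$. Apply $E$. By the claim only $U(\co)$ contributes, and we get $\mathrm{vol}(U(\co))\,v=0$. So $E\tau\cap\tau^a$ embeds in the coinvariants.
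\end{proof}

The next lemma is the first step of the usual analysis of mirabolic representations \cite{GK,BZ}.

\begin{lemma}\label{lem:exist}
Every non-zero representation of $P(\co_\ell)$ contains $\psi_a$ for some $a$.
\end{lemma}

\begin{proof}
Write $P_n=P$. Then $P_n(\co_\ell)=\co_\ell^{n-1}\rtimes\GL_{n-1}(\co_\ell)$. Every character of $\co_\ell^{n-1}$ is conjugate to one of the form $y\mapsto\psi(\varpi^{a_{n-1}}y_{n-1})$, so such a character occurs. Its eigenspace is stable under $P_{n-1}(\co_\ell)$, and we conclude by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Put $j=|a|+1$, so that $j\le m$. For an ideal $I$ of shape $a$, let $\Sigma_I=\{B\in M_n(\co):I(B)=I\}$. By Lemma~\ref{lem:ideal}, this set is a union of cosets modulo $\varpi^j$ and is stable under conjugation by $P(\co)$. Let $E_I$ be the sum of the idempotents of the characters $\psi_B$ of $K^{\ell-j}$ with $B\in\Sigma_I$. Then $E_I$ commutes with $P(\co)$, and in particular preserves $\tau^a$. By \eqref{eq:hess} and Lemma~\ref{lem:ideal}(2),
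\[
\tau^a=\bigoplus_{I\text{ of shape }a}E_I\tau^a.
\]
Each summand has dimension at most one, by Lemma~\ref{lem:unique} with $\fh=\varpi^{\ell-j}M_n(\co)$.

Suppose that $E_I\tau\ne0$. By Lemma~\ref{lem:exist}, $E_I\tau$ contains a non-zero vector of $\tau^{a'}$ for some $a'$. By \eqref{eq:hess}, $\Sigma_I$ meets $\cH_{a'}(\co)$. So $I$ has shape $a'$, and $a'=a$. Thus $E_I\tau^a\ne0$ if and only if $E_I\tau\ne0$. The latter holds exactly when some conjugate of $A$ lies in $\Sigma_I$. Lemma~\ref{lem:ideal}(4) now gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}\label{sec:regular}

In this section $p>n$, $G=G_\ell$ and $\fg=M_n(\co_\ell)$. We put $\exp X=\sum_{i=0}^nX^i/i!$. This is the full exponential series on $\fu$ and on $\varpi^m\fg$, since $\varpi^{3m}=0$.

Fix a regular $\rho$ and a matrix $A\in\fg$ such that $\psi_A$ occurs in $\rho|_{K^{m'}}$. Let $\eta$ be the corresponding eigenspace. By Proposition~\ref{prop:reg}, it is irreducible under $K^m$. Let $\fr$ be the radical of $R=\co_\ell[A]$.

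\subsection{A character attached to $\rho$}
We define $\fP\subset\fc\subset\fj\subset\fg$, depending only on $\bar A$. If $\ell$ is even, all three equal $\fg$. If $\ell$ is odd, we use a hereditary order, as in \cite{SS}. Choose a composition series of the $k[\bar A]$-module $k^n$. Let $\fj$ be the preimage of its stabilizer, let $\fP$ be the radical of $\fj$, and put $\fc=\{Z\in\fg:[A,Z]\in\fP\}$. In both cases put $\fq=\varpi^m\fc$. The following hold.
\begin{itemize}
\item[(i)] $\fP$ is an ideal of the ring $\fj$, $\fc$ is a subring of $\fj$ containing $R$ and $\fP$, and $\fr\subset\fP$.
\item[(ii)] $(\varpi^m\fj)^\perp=\varpi^m\fP$ and $\varpi^m\tr\fP\subset\fp^{m'}$. In particular $\fq^\perp\subset\varpi^m\fj$.
\item[(iii)] For the alternating form $\tr A[X,Y]$ on $\varpi^m\fg$, the modules $\fq$ and $\varpi^m\fj$ are each other's orthogonal complements.
\end{itemize}
For even $\ell$ these are trivial. For odd $\ell$, (ii) is the duality between a parabolic subalgebra and its nilradical. By this duality, $\bar\fc$ is the orthogonal complement of $\bar\fj$ for the form $\tr\bar A[X,Y]$. The radical $\bar R$ of this form lies in $\bar\fj$, which gives (iii) and $\dim\bar\fc=\dim\bar\fP+n$. The centralizer of $A$ in $\fj/\fP$ is a product of fields of total degree $n$. Comparing dimensions, $\fc$ is its preimage in $\fj$, which gives (i).

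By (iii), the extensions of $\psi_A|_{K^{m'}}$ to $1+\fq$ are the characters $\exp X\mapsto\psi(\tr A_1X)$ with $A_1\in A+\varpi^m\fg$. Choose one that occurs in $\eta$, and replace $A$ by $A_1$. Thus
\[
\chi_0(\exp X)=\psi(\tr AX),\qquad X\in\fq,
\]
occurs in $\rho$. Let $W\subset\eta$ be its eigenspace. Put $\fQ=\fr+\fq\subset\fP$ and $Q=1+\fQ=(1+\fr)(1+\fq)$. By Proposition~\ref{prop:reg}(1),
\begin{equation}\label{eq:Q}
\fQ=\{X\in\fg:\bar X\text{ is nilpotent and }[A,X]\in\varpi^m\fP\}.
\end{equation}

\begin{lemma}\label{lem:group}
The group $Q$ acts on $W$ by a character $\chi$, and for $u\in U_\ell$,
\[
\frac{\tr\rho(u)}{\dim\rho}=\frac1{|G|}\sum_{g\in G,\ gug^{-1}\in Q}\chi(gug^{-1}).
\]
\end{lemma}

\begin{proof}
For $X,Y\in\varpi^m\fg$, the commutator of $\exp X$ and $\exp Y$ acts on $\eta$ by the scalar $\psi(\tr A[X,Y])$. By (iii), the stabilizer of $\chi_0$ in $K^m$ is $1+\varpi^m\fj$. By Clifford theory, $W$ is irreducible under this group.

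An element $r\in1+\fr$ fixes $\chi_0$, so it preserves $W$. For $Y\in\varpi^m\fj$ put $Y'=rYr^{-1}-Y\in\varpi^m\fP$. The commutator of $r$ and $\exp Y$ is $\exp(Y'-\frac12[Y',Y])$. It lies in $\ker\chi_0$, because $\tr AY'=0$ and $\tr A[Y',Y]=0$. So $r$ acts on $W$ by a scalar, and $\chi$ exists.

Let $E$ be the idempotent of $\chi_0$. By Schur's lemma, $\tr\rho(u)/\dim\rho$ is the average over $g$ of $\tr(E\rho(gug^{-1}))/\dim W$. It remains to show that $\tr(E\rho(h))=0$ for each $h\notin Q$ of $p$-power order. If $h\notin S$, then $h$ moves $\eta$ to another eigenspace, and the trace vanishes. If $h\in S$, then $h=r\exp X$ with $r\in1+\fr$ and $X\in\varpi^m\fg\smallsetminus\fq$, since $(1+\fr)K^m$ is a normal Sylow $p$-subgroup of $S$. Choose $Y\in\varpi^m\fj$ with $\psi(\tr A[X,Y])\ne1$. Conjugation by $\exp Y$ fixes $E$ and multiplies $\eta(\exp X)$ by a scalar different from $1$. So $\tr(E\rho(\exp X))=0$. As $r$ is scalar on $W$, we are done.
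\end{proof}

The next lemma is the additive counterpart of Lemma~\ref{lem:group}.

\begin{lemma}\label{lem:lie}
Let $A'\in A+\fq^\perp$ and $X\in\fu$. Then
\[
\sum_{g\in G}\psi(\tr A'gXg^{-1})=\sum_{g\in G,\ gXg^{-1}\in\fQ}\psi(\tr A'gXg^{-1}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, the conjugates $Y\notin\fQ$ of $X$ form two sets. In the first, $[A,Y]\notin\varpi^m\fg$; here we let $Z$ run over $\varpi^{m'}\fg$. In the second, $[A,Y]\in\varpi^m\fg\smallsetminus\varpi^m\fP$. This set is empty for even $\ell$, and its elements lie in $\fr+\varpi^m\fg\subset\fP$; here we let $Z$ run over $\varpi^m\fj$. Each set is stable under conjugation by the corresponding group of elements $1+Z$, and
\[
\tr\big(A'(1+Z)Y(1+Z)^{-1}\big)=\tr A'Y+\tr Z[Y,A'].
\]
Indeed, the terms of higher degree in $Z$ vanish in the first case, and have trace in $\varpi^{2m}\tr\fP=0$ in the second. Since $A'-A\in\varpi^m\fj$, the character $Z\mapsto\psi(\tr Z[Y,A'])$ is non-trivial in both cases. So both sets contribute zero.
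\end{proof}

\subsection{The polynomial of $\rho$}
In general $\chi\circ\exp$ is not additive on $\fQ$. We show that it is additive on a subring, and that this subring contains all the elements we need. Define
\[
\fN=\{y\in\fr:\tr(Ry)\subset\fp^m,\ \tr(\fr y)\subset\fp^{m'}\},\qquad \fD=\fN+\fq.
\]
Then $\fN$ is an ideal of $R$ containing $\varpi^mR=R\cap\fq$, and $\fD$ is a nilpotent subring of $\fQ$.

\begin{lemma}\label{lem:log}
There is $A'\in A+\fq^\perp$ such that
\begin{equation}\label{eq:log}
\chi(\exp X)=\psi(\tr A'X)\quad\text{for all }X\in\fD.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_n\in\fN$. The polarized Cayley--Hamilton identity \cite{Pr} writes $n!\,y_1\cdots y_n$ as an integer combination of terms
\[
\tr(y_{T_1})\cdots\tr(y_{T_s})\,y_{T_0},\qquad s\ge1.
\]
Here $y_T=\prod_{i\in T}y_i$, the sets $T_0,\dots,T_s$ partition $\{1,\dots,n\}$, and only $T_0$ may be empty. If $T_0\neq\emptyset$, the term lies in $\varpi^m\fN$. If $T_0=\emptyset$, it lies in $\fp^{m'}$, both when $s=1$ and when $s\ge2$. Since $p>n$, we get
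\[
\fN^n\subset\varpi^m\fN+\varpi^{m'}R.
\]
In particular $\fD^n\subset\fq$.

We claim that $\tr(A\fD^{n+1})=0$. Consider a product of $n+1$ factors, each in $\fN$ or in $\fq$.
\begin{itemize}
\item If no factor is in $\fq$, the trace lies in $\varpi^m\tr(\fr\fN)+\varpi^{m'}\tr(R\fN)=0$.
\item If one factor is in $\fq$, then, as $R$ is commutative, the trace lies in $\tr(\fN^n\fq)\subset\varpi^{2m}\tr\fP=0$.
\item If two or more factors are in $\fq$, the product lies in $\varpi^{2m}\fP$, because $n+1\ge3$ and $\fD\subset\fP$. Again the trace is zero.
\end{itemize}
This proves the claim. Hence $\chi$ is trivial on $1+\fD^{n+1}=\exp(\fD^{n+1})$.

In $\fD/\fD^{n+1}$ the Baker--Campbell--Hausdorff formula and its inverse hold, since $p>n$ \cite[\S10]{Kh}. So $\exp(X+Y)$ and $\exp X\exp Y$ differ there by a product of commutators. It follows that $\chi\circ\exp$ is an additive character of $\fD$. Extend it to $\fg$ and write it as $\psi(\tr A'X)$. Restricting to $\fq$ gives $A'-A\in\fq^\perp$.
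\end{proof}

We take $f=\det(x-A')$, for any $A'$ satisfying \eqref{eq:log}.

\begin{lemma}\label{lem:inD}
Let $g\in G$, and suppose that $g\cH_ag^{-1}$ meets $A+\fq^\perp$. Then $g\fu g^{-1}\cap\fQ\subset\fD$.
\end{lemma}

\begin{proof}
After conjugating all the data we may assume $g=1$. Let $B\in\cH_a$ with $B-A\in\fq^\perp\subset\varpi^m\fj$, and let $X\in\fu\cap\fQ$. By \eqref{eq:Q} and $X\in\fP$, we have
\begin{equation}\label{eq:star}
X\in\fu+\varpi^{m'}\fg\quad\text{and}\quad[B,X]\in\varpi^m\fP.
\end{equation}
We show that if $X$ satisfies \eqref{eq:star}, then so does $BX$. The second condition is inherited because $B\in\fj$. For the first, work modulo $\varpi^{m'}$. The matrices $BX$ and $XB$ are upper triangular, with diagonals
\[
(0,c_1,\dots,c_{n-1})\quad\text{and}\quad(c_1,\dots,c_{n-1},0),\qquad c_i=\varpi^{a_i}X_{i,i+1}.
\]
Their difference is zero if $\ell$ is even. If $\ell$ is odd, it is $\varpi^m$ times an upper triangular nilpotent matrix over $k$. In either case its diagonal is zero, so all the $c_i$ vanish, as required.

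By induction $\tr(B^iX)\in\fp^{m'}$ for all $i\ge0$. Since $(A^i-B^i)X\in\varpi^m\fP$, it follows that $\tr(RX)\subset\fp^{m'}$. Write $X=y+X'$ with $y\in\fr$ and $X'\in\fq$. We have $\tr(RX')\subset\fp^m$ and $\tr(\fr X')\subset\fp^{m'}$. So $y\in\fN$ and $X\in\fD$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:regular}]
(1) For $g\in G$ put $\fu_g=\fu\cap g^{-1}\fQ g$. Then $\exp$ is a bijection from $\fu_g$ onto the group $U_\ell\cap g^{-1}Qg$, and $\psi_a(\exp X)=\psi(\tr B_aX)$. Let $\cO'$ be the conjugacy class of $A'$. Lemma~\ref{lem:group} gives the first identity below. Fourier inversion on $\fu$ and Lemma~\ref{lem:lie} give the second.
\begin{align*}
\frac{\mu_a(\rho)}{\dim\rho}&=\frac1{|G||U_\ell|}\sum_{g\in G}\ \sum_{X\in\fu_g}\chi(\exp gXg^{-1})\,\psi(-\tr B_aX),\\
\frac{|\cO'\cap\cH_a|}{|\cO'|}&=\frac1{|G||U_\ell|}\sum_{g\in G}\ \sum_{X\in\fu_g}\psi(\tr A'gXg^{-1})\,\psi(-\tr B_aX).
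\end{align*}
We compare the inner sums for a fixed $g$. The first is the sum of a character of the group $1+\fu_g$, and the second is the sum of a character of the additive group $\fu_g$. On $\fu\cap g^{-1}\fq g$ both summands equal $\psi(\tr(g^{-1}Ag-B_a)X)$. If this function is non-trivial there, both sums vanish. Otherwise $g^{-1}Ag-B_a\in\fu^\perp+g^{-1}\fq^\perp g$. Then Lemma~\ref{lem:inD} gives $g\fu_gg^{-1}\subset\fD$, and the sums agree term by term by \eqref{eq:log}.

So the two left-hand sides are equal. By \eqref{eq:dim} we have $|\cO'|=|U_\ell|\dim\rho$. Therefore $\mu_a(\rho)=N_a(f)$.

(2) Fix a regular matrix $A_0$, and make three successive uniform random choices. First choose $A\in A_0+\varpi^m\fg$, which determines $\chi_0$. Then choose $\rho$ containing $\chi_0$. Then choose $A'$ satisfying \eqref{eq:log}.

Every $\rho$ above $\psi_{A_0}|_{K^{m'}}$ contains the same number of characters $\chi_0$, and every $\chi_0$ lies in $[S:K^m]$ representations. So $\rho$ is uniformly distributed among the representations above $\psi_{A_0}|_{K^{m'}}$. By Proposition~\ref{prop:reg} there are $q^{nm'}w(\det(x-A_0))$ of these.

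For fixed $A$, the possible $\rho$ are permuted simply transitively by twisting $\eta$ by the characters of $S/K^m=R^\times/(1+\varpi^mR)$. Such a twist multiplies $\chi|_{1+\fr}$ by the twisting character. So $\chi|_{1+\fD}$ takes each of $[\fD:\fq]$ values equally often, and $A'$ is uniformly distributed in $A+\fq^\perp$. Hence $A'$ is uniformly distributed in $A_0+\varpi^m\fg$. The regular classes meeting this coset all meet it in the same number of points. So $f$ is uniformly distributed among the $q^{nm'}$ monic polynomials congruent to $\det(x-A_0)$ modulo $\varpi^m$.

By (1), the families $(\mu_a(\rho))_a$ and $(N_a(f))_a$ therefore have the same distribution. Summing over the regular classes modulo $\varpi^m$ gives (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:bounds}

Here $p$ is arbitrary. We begin with an average. Let $\cO\subset M_n(k)$ be a regular class, and consider the irreducible representations whose restriction to $K^{\ell-1}$ is given by $\cO$. They all have the dimension $D$ given by \eqref{eq:dim}. Let $\nu$ be their number. Decomposing the regular representation gives $\nu D^2=|G_\ell||\cO|q^{-n^2}$, so $\nu D=[G_\ell:U_\ell]q^{-n}$.

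The restriction of $\Ind_{U_\ell}^{U_\ell K^{\ell-1}}\psi_a$ to $K^{\ell-1}$ is the sum of the $\psi_B$ with $B\in\cH_a(k)$. So the part of $V_a$ above $\cO$ has dimension $[G_\ell:U_\ell]\,|\cO\cap\cH_a(k)|\,q^{-n-\binom n2}$. Hence
\begin{equation}\label{eq:avg}
\frac1\nu\sum_{\rho\text{ above }\cO}\mu_a(\rho)=|\cO\cap\cH_a(k)|\,q^{-\binom n2}.
\end{equation}
A matrix in $\cH_a(k)$ is block upper triangular, with a break at each $i$ with $a_i\neq0$. Its diagonal blocks are Hessenberg with ones on the subdiagonal. There are $q^{\binom s2}$ such blocks of size $s$ with a given characteristic polynomial, because the polynomial determines the last column from the others.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(1)]
Let $t$ be the diagonal matrix with $i$ entries $1$ followed by $n-i$ entries $\varpi$. Put $\fh=\varpi^{\ell-1}tM_n(\co)t^{-1}$. In blocks of sizes $i$ and $n-i$,
\[
\fh=\begin{pmatrix}\fp^{\ell-1}&\fp^{\ell-2}\\ \fp^\ell&\fp^{\ell-1}\end{pmatrix},\qquad
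\fh^\perp=\varpi tM_n(\co)t^{-1}=\begin{pmatrix}\fp&\co\\ \fp^2&\fp\end{pmatrix}.
\]
The group $1+\fh=tK^{\ell-1}t^{-1}$ lies in $\GL_n(\co)$, contains $K^\ell$, and is normalized by $U(\co)$. A vector of $\tau^a$ is fixed by $tK^\ell t^{-1}$, since $\psi_a$ is trivial on $U\cap tK^\ell t^{-1}$. It is therefore a sum of eigenvectors for characters $\psi_A$ of $1+\fh$. These characters are trivial on $K^\ell$ and agree with $\psi_a$ on $U\cap(1+\fh)$. So $A$ lies in $\Sigma=\cH_a(\co)+\fh^\perp$.

For $A\in\Sigma$, let $\phi\in k[x]$ be the characteristic polynomial of the upper left block of $\bar A$. We claim that $I(A)=(\varpi,\phi)$. We have $h(A)=\varpi\,h(A_0)t^{-1}$, where $A_0=t^{-1}At$ is congruent modulo $\varpi$ to an element of $\cH_0(\co)$. By \eqref{eq:minors}, the entries of $h(A_0)$ form a basis of the polynomials of degree less than $n$. Modulo $\varpi$, the last $n-i$ entries are multiples of $\phi$, and the first of these equals $\phi$. To obtain $h(A)$ we multiply the first $i$ entries by $\varpi$ and keep the others. This proves the claim.

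Partition $\Sigma$ into sets $\Sigma_\phi$ according to $\phi$. Each is a union of cosets of $\fh^\perp$ and is stable under $U(\co)$. So the corresponding idempotents $E_\phi$ give $\tau^a=\bigoplus_\phi E_\phi\tau^a$. Each summand has dimension at most one by Lemma~\ref{lem:unique}.

Let $0\neq v\in E_\phi\tau^a$. By \eqref{eq:hess}, $v$ has a non-zero component for a character $\psi_B$ of $K^{\ell-1}$ with $B\in\cH_a(k)$. The upper left block of $K^{\ell-1}$ lies in $1+\fh$, so the upper left block of $B$ has characteristic polynomial $\phi$. Thus $\phi$ divides $\det(x-B)$, which depends only on $\tau$. There are at most $\binom ni$ monic divisors of degree $i$, so $\mu_a(\tau)\le\binom ni$.

If $q\ge n$, take for $\cO$ a class with $n$ distinct eigenvalues in $k$. Then the right side of \eqref{eq:avg} equals $\binom ni$, so the bound is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(2)]
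As in \cite{GS}, we show that few representations share a large total multiplicity. Let $\cO$ be the regular nilpotent class. A matrix in $\cH_a(k)$ has $r+1$ diagonal blocks. It lies in $\cO$ exactly when these blocks are nilpotent and, on each of the $r$ blocks just above the diagonal, one non-zero linear form does not vanish. So the average \eqref{eq:avg} equals $(1-q^{-1})^r$. It suffices to show that at most $\nu/q$ of the representations above $\cO$ occur in $V_a$.

Fix $B\in\cO$. Call $Y\in M_n(\co_\ell)$ \emph{special for $B$} if $Y=z\xi$, where the column $\bar z$ spans the kernel of $B$, the row $\bar\xi$ spans its left kernel, and $\xi z=0$. Then $T_Y=1+\varpi^{\ell-2}\co_\ell Y$ is a group. It fixes the character $\psi_B$ of $K^{\ell-1}$, and $\psi_B$ is trivial on $T_Y\cap K^{\ell-1}$. So $\psi_B$ extends to a character $\theta$ of $H=T_YK^{\ell-1}$ that is trivial on $T_Y$, and $[H:K^{\ell-1}]=q$.

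Any other special matrix has the form $Y'\equiv cY+\varpi(z_1\xi+z\xi_1)$ modulo $\varpi^2$, with $c$ a unit. Hence, for $y\in\co_\ell$,
\[
1+\varpi^{\ell-2}yY'=(1+\varpi^{\ell-2}ycY)(1+\varpi^{\ell-1}Z)
\]
for some $Z$, and $\tr B\bar Z=0$ because $B\bar z=0$ and $\bar\xi B=0$. So $(H,\theta)$ does not depend on $Y$, and it is normalized by the stabilizer of $\psi_B$.

In an irreducible $\rho$ above $\cO$, the $\psi_B$-eigenspace is irreducible under this stabilizer. So $H$ acts on it by $\theta$, or else $\theta$ does not occur in $\rho$. In the regular representation, the $\theta$-eigenspace has $1/q$ times the dimension of the $\psi_B$-eigenspace. As all these $\rho$ have the same dimension, exactly $\nu/q$ of them contain $\theta$. This set of representations does not depend on $B\in\cO$.

Now let $0\ne v\in\rho^a$, with $\rho$ above $\cO$. It has a non-zero component $v_B$ for some $B\in\cO\cap\cH_a(k)$. The kernel of $B$ is supported on the first block, and its left kernel on the last. So there is a special $Y$ supported in the upper right block. This block contains an entry $(i,i+1)$ only if $r=1$, and then $a_i=|a|\ge2$. In all cases $T_Y\subset U_\ell$ and $\psi_a$ is trivial on $T_Y$. Thus $T_Y$ fixes $v$, and hence $v_B$. So $\rho$ contains $\theta$, as required.
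\end{proof}

\section{Decomposition of the DGG modules of $\GL_2(\co_\ell)$}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We apply Theorem~\ref{thm:regular}. The matrices in $\cH_a$ with characteristic polynomial $(x-c)^2-\delta$ are
\[
\begin{pmatrix}c+z&b\\ \varpi^a&c-z\end{pmatrix},\qquad z^2+\varpi^ab=\delta.
\]
Since $a\ge1$, such a matrix is regular exactly when $z$ or $b$ is a unit.

If $\delta$ is a unit, there are $2q^\ell$ solutions when $\delta$ is a square and none otherwise. So $N_a(f)$ is $2$ or $0$.

If $\delta$ is not a unit, then neither is $z$, so $b$ must be a unit. Therefore
\[
N_a(f)=\begin{cases}q^{a-\ell}\,\#\{z\in\co_\ell:\val(z^2-\delta)=a\},&a<\ell;\\ (1-q^{-1})\,\#\{z\in\co_\ell:z^2=\delta\},&a=\ell.\end{cases}
\]
Suppose first that $a<\ell$.
\begin{itemize}
\item If $d>a$, the condition on $z$ is $\val(z)=a/2$.
\item If $d=a$, it is $\val(z)\ge a/2$. When $\delta=z_0^2$, we must also exclude $z\equiv\pm z_0\pmod{\varpi^{a/2+1}}$.
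\item If $d<a$, we need $\delta=z_0^2$ and $\val(z\mp z_0)=a-d/2$ for one choice of sign.
\end{itemize}
Now let $a=\ell$. The equation $z^2=\delta$ has $q^{\lfloor\ell/2\rfloor}$ solutions if $\delta=0$, and $2q^{d/2}$ solutions if $\delta$ is a non-zero square. These counts give the stated multiplicities.

There are $q^\ell$ choices of $c$. The weight $w(f)$ is $1-q^{-1}$ for non-unit $\delta$ and $(1-q^{-1})^2$ for a square unit. This gives the numbers of representations, by Theorem~\ref{thm:regular}(2).

A non-regular $\tau$ lies above a scalar matrix. So a twist $\tau'$ of $\tau$ by a character of the determinant factors through $G_{\ell-1}$. Twisting does not change the restriction to $U_\ell$, and $\psi_a$ becomes the character with index $a-1$ at length $\ell-1$. Hence $\mu_a(\tau)=\mu_{a-1}(\tau')$.

The stated value of $M(a,\ell)$ is the largest regular multiplicity. It is attained at $d=a-1$ for odd $a$, and at $d=a$ for even $a$. It is at least $M(a-1,\ell-1)$, by induction starting from $M(1,\ell)=2$. So the non-regular constituents do not increase it.
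\end{proof}

For $\ell\le4$ these multiplicities agree with those computed in \cite[\S5]{GS}. In the summary table \cite[Corollary 1.6]{GS}, the entries for $(t,\ell)=(2,3)$ and $(0,4)$ should be interchanged.

\end{document}
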